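\documentclass{amsart}
\usepackage{amssymb}
\usepackage[parfill]{parskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{Main}{Theorem}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Question}[Prop]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\title[Sections of the Birman exact sequence]{Sections of the Birman exact sequence\\ for infinite-type surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an orientable surface of infinite type. We classify the sections of the Birman exact sequence of $S$ over every subgroup of $\Map(S)$ that virtually contains the compactly supported mapping classes. The main theorem states that each section fixes a unique proper homotopy class of rays, so that it is obtained by placing the marked point at infinity. Over the compactly supported group there are uncountably many conjugacy classes of sections. Over a finite-index subgroup of $\Map(S)$ or $\PMap(S)$, the ray has to end at a puncture. As a consequence, the sequence never splits over $\Map(S)$. It splits over $\PMap(S)$ if and only if $S$ is planar and has a puncture, and it virtually splits over $\PMap(S)$ if and only if $S$ has a puncture and genus at most one. We also list the surfaces for which it virtually splits over $\Map(S)$. The classification extends to Torelli groups in infinite genus and to pure braid groups of the ends in finite genus.
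\end{abstract}

\maketitle

\section{Introduction}

All surfaces in this article are connected, orientable and second countable. We fix a surface $S$ without boundary and a point $p\in S$. We assume that $S$ has \emph{infinite type}, that is, the group $\pi=\pi_1(S,p)$ is not finitely generated. A \emph{puncture} of $S$ is an isolated planar end.

Write $\Map(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms of $S$. The classes that fix every end form the subgroup $\PMap(S)$, and those with compact support form the subgroup $\PMap_c(S)$. Marking the point $p$ gives the \emph{Birman exact sequence}
\begin{equation}\label{eq:birman}
1\longrightarrow \pi\overset{\iota}{\longrightarrow}\Map(S,p)\longrightarrow\Map(S)\longrightarrow 1
\end{equation}
(see \cite{Birman}, and the appendix of \cite{Domat} for infinite type). A \emph{section over} a subgroup $\Gamma\le\Map(S)$ is a homomorphism $s\colon\Gamma\to\Map(S,p)$ lifting the inclusion. The sequence \emph{splits} over $\Gamma$ if there is such a section, and \emph{virtually splits} over $\Gamma$ if there is one over a finite-index subgroup. A section amounts to a continuous choice of a point in each fiber of the universal $S$-bundle with monodromy $\Gamma$. We are concerned with the resulting section problem:

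\begin{Question}\label{q:main}
For which infinite-type surfaces does \eqref{eq:birman} split, or virtually split, and what are its sections?
\end{Question}

The corresponding question in finite type is well studied. For a closed surface of genus at least $2$ the sequence does not split, because non-cyclic finite subgroups do not lift. Chen--Salter \cite{CS}, repairing an argument of Mess, proved that in genus at least $4$ it does not split over any finite-index subgroup of the Torelli group. Chen \cite{Chen} showed that, for ordered configurations of at least four points in the plane or five points in the sphere, every section adds a point near an existing point or near infinity.

In infinite type, the closest result that we know is due to Bustamante--Jim\'enez Rolland--Morales \cite[Corollary A.3]{BJM}: the sequence does not split when $\Map(S)$ has a non-cyclic finite subgroup. That argument gives no information about torsion-free subgroups, and it does not describe the sections that do exist.

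There is a simple source of sections. A \emph{ray} is a proper homotopy class, relative to the starting point, of proper maps $[0,\infty)\to S$ starting at $p$. The group $\Map(S,p)$ acts on the set of rays, and so $\Map(S)$ acts on the set $\cR(S)$ of $\pi$-orbits of rays. Suppose that $\Gamma$ fixes the orbit of a ray $r$. The stabilizer of $r$ in the preimage of $\Gamma$ then maps onto $\Gamma$. If $r$ does not end at a puncture, this map is an isomorphism and its inverse is a section. If $r$ ends at a puncture $q$, the map is a central extension by $\Z$. We write $e_q\in H^2(\Gamma;\Z)$ for its Euler class. These sections are analogous to the cuspidal sections in Grothendieck's section conjecture.

Our main theorem says that there are no others as soon as $\Gamma$ is large enough. To state it, we define a normal subgroup $\cN(S)$ of $\Map(S)$.
\begin{itemize}
\item If $S$ has infinite genus, then $\cN(S)$ is the kernel of the action of $\PMap_c(S)$ on $H_1(S;\Z)$.
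\item If $S$ has finite genus, let $\overline S$ be the closed surface obtained by filling in the ends. Then $\cN(S)$ is the kernel of $\PMap_c(S)\to\Map(\overline S)$.
\end{itemize}

\begin{Main}\label{thm:main}
Let $\Gamma\le\Map(S)$ contain a finite-index subgroup of $\cN(S)$. If $s$ is a section over $\Gamma$, then $s(\Gamma)$ fixes exactly one ray.
\end{Main}

The hypothesis holds for every group containing $\PMap_c(S)$, for instance for the group of quasiconformal mapping classes of any complex structure on $S$. It also holds for the finite-index subgroups of such groups. Theorem \ref{thm:main} yields a complete list of sections:

\begin{MainCor}\label{cor:list}
For $\Gamma$ as in Theorem \ref{thm:main}, the $\pi$-conjugacy classes of sections over $\Gamma$ are parametrized by the disjoint union of
\begin{enumerate}
\item the set of $\Gamma$-fixed elements of $\cR(S)$ that do not end at a puncture, and
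\item one copy of $H^1(\Gamma;\Z)$ for each puncture $q$ that is fixed by $\Gamma$ and has $e_q=0$ in $H^2(\Gamma;\Z)$.
\end{enumerate}
\end{MainCor}

Sections of the first kind are plentiful over $\PMap_c(S)$, but none survives the passage to the closure in the compact-open topology.

\begin{Main}\label{thm:closure}
There are uncountably many $\pi$-conjugacy classes of sections over $\PMap_c(S)$. If $\Gamma$ contains a finite-index subgroup of the closure of $\cN(S)$, then the ray fixed by any section over $\Gamma$ ends at a puncture.
\end{Main}

The second statement applies to the finite-index subgroups of $\Map(S)$ and $\PMap(S)$. It also applies to those of the Torelli group in infinite genus, and to those of the kernel of $\PMap(S)\to\Map(\overline S)$ in finite genus. Computing Euler classes, we finish the answer to Question \ref{q:main}.

\begin{Main}\label{thm:split}
Let $S$ be a surface of infinite type without boundary.
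\begin{enumerate}
\item The sequence \eqref{eq:birman} splits over $\PMap(S)$ if and only if $S$ has a puncture and genus $0$.
\item It virtually splits over $\PMap(S)$ if and only if $S$ has a puncture and genus at most $1$.
\item It does not split over $\Map(S)$.
\item It virtually splits over $\Map(S)$ if and only if $S$ is the complement of a Cantor set and $n<\infty$ further points in either the sphere, with $n\ge3$, or the torus, with $n\geq1$.
\end{enumerate}
\end{Main}

The main step is to show that, for every large finite-type subsurface $W$, the lifts of the classes supported in $W$ have a nontrivial finite orbit in $\pi$. To do this we push a distant subsurface around $W$ and record the motion of $p$. This device is due to Mess and Chen--Salter \cite[Section 3]{CS}. Infinite type enters through a pigeonhole argument, which finds a subsurface whose \emph{entire} pushing group lies in $\Gamma$. Comparing ranks of free groups then constrains the motion of $p$. We do not use any classification of sections in finite type.

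\subsection{Outline}
Section \ref{sec:background} sets up subsurfaces, dual trees and rays. The main step is Proposition \ref{prop:key}, which occupies Section \ref{sec:periodic}. In Section \ref{sec:ray} we assemble the finite orbits into a ray and prove Theorem \ref{thm:main} and Corollary \ref{cor:list}. Section \ref{sec:splitting} contains the proofs of Theorems \ref{thm:closure} and \ref{thm:split}.

\section{Background}\label{sec:background}

We normalize $\iota$ so that $\iota(x)$ acts on $\pi$ as conjugation by $x$. A \emph{lift} of $g\in\Map(S)$ is a preimage in $\Map(S,p)$. Since $\pi$ has trivial center, a lift of $g$ is determined by its action on $\pi$. We may also view the lifts of $g$ as the lifts of a representative homeomorphism to the universal cover $\widetilde S$. The same conventions apply to other surfaces.

Until the end of Section \ref{sec:ray}, $\Gamma$ is a subgroup of $\Map(S)$ containing a finite-index subgroup of $\cN=\cN(S)$. We fix $\ell\ge1$ such that $g^\ell\in\Gamma$ for all $g\in\cN$.

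\subsection{Curves and subsurfaces}
A nontrivial closed curve in a surface $X$ is \emph{peripheral} if it is homotopic into a boundary component or a puncture, and \emph{essential} otherwise. We use the same words for elements of $\pi_1(X)$.

For $X$ of finite type, $\Mod(X)$ denotes the group of mapping classes fixing the boundary pointwise and fixing each puncture. Suppose that $X\subset S$ and that every complementary component has non-abelian fundamental group. Then $\Mod(X)$ embeds in $\PMap_c(S)$; see \cite[Theorem 3.18]{FM}.

Call a simple closed curve $\delta\subset S$ \emph{null} if it is separating, when $S$ has infinite genus, or if it bounds a disk in $\overline S$, when $S$ has finite genus. Homeomorphisms preserve the class of null curves, and the Dehn twist $T_\delta$ about a null curve lies in $\cN$.

\begin{Def}
A closed subsurface $W\subset S$ of finite type is \emph{admissible} if
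\begin{itemize}
\item its boundary curves are null and each complementary component has infinite type,
\item it contains a null curve that is essential in $W$, and
\item it has the same genus as $S$, in case that genus is finite.
\end{itemize}
We set $\Gamma_W=\Gamma\cap\Mod(W)$.
\end{Def}

The classification of surfaces \cite{Richards} provides an exhaustion of $S$ by admissible subsurfaces. Each complementary component of an admissible subsurface has a single boundary curve. A nontrivial closed curve that is not homotopic into a puncture is essential in every sufficiently large admissible subsurface.

We will use two standard facts.
\begin{itemize}
\item[(F1)] If $\delta$ is an essential simple closed curve in a finite-type surface $X$, then every essential closed curve or arc in $X$ crosses a curve in the $\Mod(X)$-orbit of $\delta$. (Iterate a pseudo-Anosov class.)
\item[(F2)] A closed curve that crosses $\delta$ essentially has an infinite orbit under every nontrivial power of $T_\delta$.
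\end{itemize}

\begin{Lem}\label{lem:orbits}
Let $W$ be admissible and let $E$ be a complementary component.
\begin{enumerate}
\item A closed curve in $S$ whose homotopy class has a finite $\Gamma_W$-orbit is homotopic into $S\ssm W$ or into a puncture.
\item A closed curve in $E$ whose homotopy class is fixed by all elements of $\Gamma$ supported in $E$ is not essential in $E$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (1), any other curve meets $W$ in an essential closed curve or in essential arcs. By (F1) it crosses a null curve $\delta\subset W$. As $T_\delta^\ell\in\Gamma_W$, its orbit is infinite by (F2).

In (2), an essential curve of $E$ is essential in some finite-type subsurface of $E$ that contains an essential null curve, because $E$ has infinite type. The same argument applies there.
\end{proof}

\begin{Lem}\label{lem:nonabelian}
Let $X$ be a surface with compact boundary. Every non-abelian subgroup of $\pi_1(X)$ contains an essential element.
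\end{Lem}

\begin{proof}
Passing to a subsurface that carries two non-commuting elements, we may assume that $X$ has finite type. Give its interior a complete hyperbolic metric of finite area. Peripheral elements become parabolic, and a non-elementary Fuchsian group contains a hyperbolic element.
\end{proof}

\subsection{Trees}
Let $B$ be a locally finite family of disjoint separating curves in a surface $X$, such that each piece of $X\ssm B$ has non-abelian fundamental group. Let $T$ be the tree dual to the preimage of $B$ in the universal cover. We write $\pi_v$ for the stabilizer in $\pi_1(X)$ of a vertex $v$. Edge stabilizers are infinite cyclic, and two distinct edges at a vertex have trivially intersecting stabilizers.

Every lift of a class that preserves each curve of $B$ acts on $T$. Suppose that $g$ is such a class and is the identity on the piece below $v$. Then $g$ has a unique lift $\sigma_v(g)$ acting trivially on $\pi_v$. It fixes every edge at $v$, and the lifts of $g$ that fix $v$ are the elements $\iota(x)\sigma_v(g)$ with $x\in\pi_v$.

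\begin{Lem}\label{lem:twist}
Let $t=\prod_{b\in B}T_b^{k_b}$, where every $k_b$ is nonzero.
\begin{enumerate}
\item The fixed set of $\sigma_v(t)$ in $T$ is the star of $v$, and its fixed subgroup in $\pi_1(X)$ is $\pi_v$.
\item The fixed set in $T$ of any lift of $t$ is empty or has diameter at most $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $w$ be adjacent to $v$. Then $\sigma_v(t)=\iota(z)\sigma_w(t)$, where $z$ is a nontrivial element stabilizing the edge $vw$. Now $\sigma_w(t)$ fixes all edges at $w$, whereas $z$ fixes only $vw$. The fixed subtree of $\sigma_v(t)$ is therefore the star of $v$.

If $\sigma_v(t)$ fixes $x\in\pi_1(X)$, then it fixes the vertex $xv$. This vertex is not adjacent to $v$, since adjacent vertices lie over different pieces. Hence $x\in\pi_v$.

For (2), suppose that a lift fixes two edges at a vertex $v$. It has the form $\iota(x)\sigma_v(t)$, where $x$ fixes both edges. So $x=1$, and (1) applies.
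\end{proof}

For an admissible $W$, we let $T_W$ be the tree defined by $B=\partial W$. A vertex of $T_W$ is \emph{inner} if it lies over $W$ and \emph{outer} otherwise. Each edge joins an inner vertex to an outer one.

\subsection{Rays}
A ray $r$ that ends at a puncture determines a \emph{puncture loop} $z_r\in\pi$: follow $r$, go once positively around the puncture, and return. This is a $\Map(S,p)$-equivariant bijection between such rays and puncture loops. The stabilizer of $r$ in $\pi$ is $\langle z_r\rangle$, and the rays ending at a given puncture form one $\pi$-orbit.

Now suppose that $r$ does not end at a puncture. For each admissible $W$, the lift of $r$ from the base point of $\widetilde S$ eventually stays in one lift $\widetilde E_r(W)$ of a complementary component of $W$. These lifts are \emph{nested}, in the sense that they decrease as $W$ increases.

\begin{Lem}\label{lem:rays}
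The assignment $r\mapsto(\widetilde E_r(W))_W$ is a $\Map(S,p)$-equivariant bijection from the rays not ending at a puncture to the nested families of lifts of complementary components. The stabilizers in $\pi$ of the $\widetilde E_r(W)$ have trivial intersection. In particular, $r$ has trivial stabilizer in $\pi$.
\end{Lem}

\begin{proof}
Fix an admissible exhaustion $(W_n)$. Given a nested family $(\widetilde E_n)$, join a point of $\widetilde E_n$ to a point of $\widetilde E_{n+1}$ inside $\widetilde E_n$ for every $n$. The resulting path projects to a proper one and realizes the family.

If two paths define the same family, join their tails by an arc in $\widetilde E_n$ for each $n$. The quadrilateral between two consecutive arcs can be filled in the simply connected surface $\widetilde E_n$. This gives a proper homotopy.

Finally, an element that stabilizes every $\widetilde E_n$ is homotopic into $S\ssm W_n$ for all $n$, and hence is trivial.
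\end{proof}

\section{Periodic elements}\label{sec:periodic}

Fix a section $s$ over $\Gamma$. For an admissible $W$, define the subgroup
\[
Z_W=\{x\in\pi: \text{the orbit of $x$ under $s(\Gamma_W)$ is finite}\}.
\]
This section is devoted to the following statement.

\begin{Prop}\label{prop:key}
The group $Z_W$ is nontrivial for every admissible $W$.
\end{Prop}

We argue by contradiction. For the whole section, $F$ is an admissible subsurface with $Z_F=1$.

\subsection{Locating the marked point}
We first show that the section behaves as though $p$ were in $F$. Call a mapping class \emph{external} if it has a representative that is the identity on $F$.

\begin{Lem}\label{lem:locate}
There is an inner vertex $v$ of $T_F$ that is fixed by $s(\Gamma_F)$ and satisfies $s(h)=\sigma_v(h)$ for every external $h\in\Gamma$.
\end{Lem}

\begin{proof}
Let $t\in\Gamma$ be the product of the $\ell$-th powers of the twists about the curves of $\partial F$, and let $\tau=s(t)$. The element $t$ is central in the group $\Gamma'$ generated by $\Gamma_F$ and the external elements of $\Gamma$.

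Suppose that $\tau$ fixes no vertex of $T_F$. It then translates along an axis, which is preserved by $s(\Gamma_F)$. At each inner vertex of the axis, the two edges of the axis determine a pair $(z,z')$ of non-commuting, positively oriented boundary elements. There are finitely many $\tau$-orbits of such vertices, and $t$ is the identity on $F$. So these pairs fall into finitely many conjugacy classes, which are permuted by $\Gamma_F$. By Lemma \ref{lem:nonabelian}, some word in $z$ and $z'$ is essential in $F$. Its conjugacy class has a finite $\Gamma_F$-orbit, contrary to Lemma \ref{lem:orbits}(1).

Thus $\tau$ has a nonempty fixed set, which is bounded by Lemma \ref{lem:twist}. The group $s(\Gamma')$ preserves this set and does not invert edges. It therefore fixes a vertex $v$.

Suppose that $v$ is outer and lies over the component $E$. For $g\in\Gamma_F$, write $s(g)=\iota(x_g)\sigma_v(g)$ with $x_g\in\pi_v$. The map $g\mapsto x_g$ is a homomorphism, and $s(g)$ acts on $\pi_v$ as conjugation by $x_g$. If $h\in\Gamma$ is supported in $E$, then $s(h)$ preserves $\pi_v$ and commutes with $s(g)$. As $\pi_v$ has trivial center, $s(h)$ fixes $x_g$. By Lemma \ref{lem:orbits}(2), no $x_g$ is essential in $E$. By Lemma \ref{lem:nonabelian}, the elements $x_g$ form an abelian group. This group centralizes a nontrivial element of $\pi_v$, which then belongs to $Z_F$. This is a contradiction, so $v$ is inner.

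Finally, let $h\in\Gamma$ be external and write $s(h)=\iota(x)\sigma_v(h)$ with $x\in\pi_v$. The group $s(\Gamma_F)$ preserves $\pi_v$ and commutes with $s(h)$, so it fixes $x$. Hence $x\in Z_F=1$.
\end{proof}

After moving the base point along a path, we may assume that $p$ lies in the interior of $F$ and that $\pi_v=\pi_1(F,p)$. Lemma \ref{lem:locate} then says that $s(\Gamma_F)\le\Mod(F,p)$, and that
\begin{equation}\label{eq:external}
\text{for external $h\in\Gamma$, the lift $s(h)$ is the identity on $F$.}
\end{equation}

\subsection{Pushing a subsurface}
Choose a complementary component $E$ of $F$, taking one of infinite genus if $S$ has infinite genus. Let $b$ be its boundary curve.

\begin{Lem}\label{lem:push}
There is a subsurface $W\subset S$, obtained from $F$ by attaching along $b$ a four-holed sphere with other boundary curves $b',b'',d$, that has the following properties.
\begin{enumerate}
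\item The curves of $\partial W$ are null, and each complementary component of $W$ has non-abelian fundamental group.
\item Let $V$ be the result of gluing a disk with center $y$ to $W$ along $d$. The image of $\Gamma\cap\Mod(W)$ in $\Mod(V,y)$ contains the whole point-pushing subgroup $\pi_1(V,y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Form an abstract surface $V_0$ by attaching a pair of pants $P$ to $F$ along $b$. Let $\kappa\subset P$ be a simple arc joining the two new boundary curves $b_0'$ and $b_0''$, and take a base point in the interior of $\kappa$.

The group $\pi_1(V_0)$ is generated by finitely many simple loops $\gamma_1,\dots,\gamma_n$ that each cross $\kappa$ exactly once. To see this, cut along $\kappa$. The two copies of the base point lie on one boundary curve of the resulting connected surface. Take a boundary-parallel arc between them, together with the arcs obtained from a basis of simple loops at one copy by sliding an endpoint to the other copy.

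Thicken each $\gamma_i$ to an annulus $N_i$. Do this so that all the $N_i$ contain one small rectangle $Q\subset P$ about the base point, and so that $N_i\cap\kappa=Q\cap\kappa$ is an arc running across $N_i$.

Let $k=[\cN:\cN\cap\Gamma]$ and $m=k^n$. Place small disjoint disks $D_1,\dots,D_m$ in $Q$, in order along $\kappa$ from $b_0'$ to $b_0''$. The surface $E$ has infinite genus, or it is planar with infinitely many ends. It is therefore the union of a compact planar surface and disjoint subsurfaces $C_0,\dots,C_{m+1}$, each with one boundary curve and non-abelian fundamental group. In infinite genus we take $C_0,\dots,C_m$ to be one-holed tori. Identify the planar surface with $P$ minus the open disks, so that
\[
\partial C_0=b_0',\qquad \partial C_j=\partial D_j\quad(1\le j\le m),\qquad \partial C_{m+1}=b_0''.
\]

For each $i$, choose disjoint curves $c_{i,0},\dots,c_{i,m}$ in $N_i$ that are parallel to its core and miss the disks. We require that $c_{i,j}$ cross $\kappa$ once, at a point $x_j$ that separates the first $j$ disks from the others. These are curves in $S$. For fixed $i$ they are homologous in $S$ in the infinite-genus case, and isotopic in $\overline S$ in the finite-genus case. In either case,
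\[
u_{i,j}=T_{c_{i,0}}T_{c_{i,j}}^{-1}\in\cN .
\]
There are $m+1$ values of $j$, and only $m$ possibilities for the $n$-tuple of cosets $u_{i,j}(\cN\cap\Gamma)$. So there are $a<a'$ such that
\begin{equation}\label{eq:pigeon}
T_{c_{i,a}}T_{c_{i,a'}}^{-1}=u_{i,a}^{-1}u_{i,a'}\in\Gamma\qquad\text{for all } i.
\end{equation}

Delete small intervals about $x_a$ and $x_{a'}$ from the connected set
\[
b_0'\cup\kappa\cup D_1\cup\dots\cup D_m\cup b_0''.
\]
Three components remain. Let $W$ be the complement in $V_0$ of thin regular neighborhoods of these three sets, and call the new boundary curves $b',d,b''$, in order along $\kappa$. Then $W\subset S$, and (1) holds because each new complementary component contains some $C_j$.

The curves $c_{i,a}$ and $c_{i,a'}$ lie in $W$, and in $V$ they bound an annulus containing $y$. So the element \eqref{eq:pigeon} maps to the push of $y$ along $\gamma_i^{\pm1}$, with the base point slid along $\kappa$. As $V$ is a deformation retract of $V_0$, these loops generate $\pi_1(V,y)$.
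\end{proof}

Put $A=\Gamma\cap\Mod(W)$. Let $\bar A$ be its image in $\Mod(V,y)$, and let $\Lambda$ be its image in $\Mod(V)$. The null curve $b$ is essential in $V$, and $\Mod(W)\to\Mod(V)$ is onto. Hence $\Lambda$ contains the $\ell$-th power of the twist about each curve in the $\Mod(V)$-orbit of $b$. By (F1) and (F2),
\begin{equation}\label{eq:irreducible}
\text{no essential closed curve in $V$ has a finite $\Lambda$-orbit.}
\end{equation}

\begin{Lem}\label{lem:descend}
The section $s$ maps $A$ into $\Mod(W,p)$. It induces a section $\bar s\colon\bar A\to\Mod(V,y,p)$ of the map that forgets $p$.
\end{Lem}

\begin{proof}
Let $t$ be the product of the $\ell$-th powers of the twists about the curves of $\partial W$. It is external, so by \eqref{eq:external} the lift $s(t)$ is the evident multitwist supported away from $p$.

Given $g\in A$, write $s(g)=\iota(x)\hat g$ with $\hat g\in\Mod(W,p)$. Both $s(g)$ and $\hat g$ commute with $s(t)$, and so $s(t)$ fixes $x$. By Lemma \ref{lem:twist}, $x\in\pi_1(W,p)$. This proves the first claim.

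The kernel of $A\to\bar A$ consists of powers of $T_d$. By \eqref{eq:external}, $s$ sends these to powers of $T_d$, which die in $\Mod(V,y,p)$.
\end{proof}

\subsection{The motion of the marked point}
Let $\rho\colon\bar A\to\Mod(V,p)$ be the composition of $\bar s$ with the map that forgets $y$. The image of $\rho(\bar A)$ in $\Mod(V)$ is $\Lambda$.

\begin{Lem}\label{lem:periodic}
Some nontrivial element of $\pi_1(V,p)$ has a finite $\rho(\bar A)$-orbit.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:push}, the group $\Pi=\pi_1(V,y)$ is a normal subgroup of $\bar A$. Its image $H=\rho(\Pi)$ lies in the point-pushing subgroup $\pi_1(V,p)$ and is normalized by $\rho(\bar A)$.

We claim that $H$ has infinite index in $\pi_1(V,p)$. Let $c$ be a curve in $W\ssm F$ that bounds a pair of pants with $b'$ and $d$. The external element $T_c^\ell T_{b'}^{-\ell}\in A$ maps to a nontrivial element of $\Pi$, namely a power of a loop around $b'$. Once $y$ is forgotten, $c$ and $b'$ bound an annulus that misses $p$. By \eqref{eq:external}, this element is killed by $\rho$.

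Thus $H$ is a free group and a proper quotient of $\Pi$. Since free groups of finite rank are Hopfian, the rank of $H$ is smaller than that of $\Pi\cong\pi_1(V,p)$. A finite-index subgroup cannot have smaller rank, and the claim follows.

\emph{Case 1: $H\neq1$.}
Give the interior of $V$ a complete hyperbolic metric with a funnel at every end, and let $V_H$ be the cover corresponding to $H$. Suppose that $H$ is not cyclic. If every boundary curve of the convex core of $V_H$ were peripheral in $V$, then this core would be a finite cover of the convex core of $V$. This is impossible by the claim, so one of these curves is essential in $V$.

A homeomorphism that normalizes $H$ lifts to $V_H$ and permutes its finitely many ends. The essential curve just found therefore has a finite $\Lambda$-orbit, contradicting \eqref{eq:irreducible}. So $H$ is cyclic, and its generator has an orbit of size at most $2$.

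\emph{Case 2: $H=1$.}
Now $\bar s(\Pi)$ lies in the kernel of $\Mod(V,y,p)\to\Mod(V,p)$. We obtain a homomorphism
\[
j=\bar s|_\Pi\colon\pi_1(V,y)\longrightarrow\pi_1(V\ssm p,y).
\]
It is a right inverse of the map induced by inclusion, and $j(g\cdot x)=\bar s(g)\cdot j(x)$ for $g\in\bar A$.

Let $z_1,\dots,z_k$ be positively oriented loops around the boundary curves and punctures of $V$. Their conjugacy classes are fixed by $\bar A$. So the free homotopy class of each $j(z_i)$ in $V\ssm p$ is fixed by $\rho(\bar A)$.

At least one $j(z_i)$ is essential in $V\ssm p$. Otherwise each $j(z_i)$, being peripheral with image $z_i$, would be freely homotopic in $V\ssm p$ to the loop around the $i$-th boundary curve or puncture. The sum of these loops in $H_1(V\ssm p;\Z)$ is, up to sign, the class of a loop around $p$, which is nonzero. But $\sum[z_i]=0$ in $H_1(V;\Z)$, so $\sum[j(z_i)]=0$.

Let $w$ be an essential curve of the form $j(z_i)$. We use it to find an essential \emph{simple} closed curve $\alpha\subset V\ssm p$ with a finite $\rho(\bar A)$-orbit.
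\begin{itemize}
\item If $w$ is a power of a simple curve, take that curve.
\item If $w$ fills $V\ssm p$, take any essential simple closed curve. Only finitely many curves have the same intersection number with $w$.
\item Otherwise take an essential boundary curve of the subsurface filled by $w$.
\end{itemize}
By \eqref{eq:irreducible}, $\alpha$ is not essential in $V$. Since it is essential in $V\ssm p$, it cuts off from $V$ an annulus or a once-punctured disk that contains $p$. The stabilizer of $\alpha$ has finite index in $\rho(\bar A)$ and preserves this region. A generator of the fundamental group of the region, based at $p$, is the required element.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $z\in\pi_1(V,p)$ be the element given by Lemma \ref{lem:periodic}. By \eqref{eq:external}, the group $\rho(\bar A)$ contains $T_b^\ell$, with $b$ disjoint from $p$. A nontrivial power of this twist fixes $z$. Applying Lemma \ref{lem:twist} to the curve $b\subset V$ gives $z\in\pi_1(F,p)$.

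For $g\in\Gamma_F$ we have $s(g)\in\Mod(F,p)$, so $s(g)$ and the corresponding element of $\rho(\bar A)$ act on $\pi_1(F,p)$ in the same way. Hence $1\ne z\in Z_F$, which contradicts the choice of $F$.
\end{proof}

\section{The invariant ray}\label{sec:ray}

We keep the section $s$ and now let $W$ vary. Three properties of the groups $Z_W$ follow directly from the definition.
\begin{itemize}
\item If $W\subset W'$, then $Z_{W'}\le Z_W$.
\item For $g\in\Gamma$, we have $s(g)(Z_W)=Z_{g(W)}$.
\item The group $Z_W$ contains all roots of its elements, since roots in $\pi$ are unique.
\end{itemize}

\begin{Lem}\label{lem:vertex}
If $Z_W$ is non-abelian, then it fixes a unique vertex of $T_W$, and this vertex is outer.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:orbits}(1), every element of $Z_W$ fixes a vertex. A finitely generated group of such elements has a common fixed vertex \cite[I.6.5]{Serre}. If the group is non-abelian, the vertex is unique because edge stabilizers are cyclic. So all finitely generated non-abelian subgroups of $Z_W$ fix the same vertex, and hence $Z_W$ fixes it.

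If this vertex were inner, Lemma \ref{lem:nonabelian} would give an element of $Z_W$ that is essential in $W$. This contradicts Lemma \ref{lem:orbits}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First suppose that $Z_W$ is abelian for some $W$. By Proposition \ref{prop:key}, it is a maximal cyclic subgroup $\langle z\rangle$ of $\pi$. For $W'\supset W$, the group $Z_{W'}$ is nontrivial and closed under roots, so it also equals $\langle z\rangle$. By Lemma \ref{lem:orbits}(1), $z$ is not essential in any large $W'$. After possibly inverting it, $z$ is thus a puncture loop $z_r$.

Given $g\in\Gamma$, choose $W'$ so large that $W'$ and $g(W')$ both contain $W$. Then $s(g)$ preserves $\langle z\rangle$. As it preserves orientation, it fixes $z$ and hence $r$.

Next suppose that every $Z_W$ is non-abelian. Let $\widetilde E(W)$ be the lift of a complementary component given by Lemma \ref{lem:vertex}. If $W\subset W'$, then $\widetilde E(W')$ is contained in a lift of a complementary component of $W$. That lift is stabilized by the non-abelian subgroup $Z_{W'}$ of $Z_W$, so it is $\widetilde E(W)$. The family is therefore nested, and it defines a ray $r$ by Lemma \ref{lem:rays}. For $g\in\Gamma$, the lift $s(g)$ carries $\widetilde E(W)$ to $\widetilde E(g(W))$. Hence it fixes $r$.

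To prove uniqueness, let $r'$ be any ray fixed by $s(\Gamma)$. If $r'$ ends at a puncture, then $z_{r'}$ lies in every $Z_W$. By Lemma \ref{lem:rays} we must be in the first case, and $z_{r'}=z_r$.

Otherwise, let $v$ be the vertex of $T_W$ corresponding to $\widetilde E_{r'}(W)$. For $g\in\Gamma_W$, the lifts $s(g)$ and $\sigma_v(g)$ both fix $r'$, and so they agree by Lemma \ref{lem:rays}. It follows that $\pi_v\le Z_W$. We are then in the second case, and $\widetilde E_{r'}(W)=\widetilde E(W)$ for all $W$. Thus $r'=r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Conjugating a section by $\iota(x)$ translates its fixed ray by $x$. By Theorem \ref{thm:main}, each conjugacy class of sections thus determines a $\Gamma$-fixed element of $\cR(S)$.

Fix a ray $r$ representing such an element. The stabilizer of $r$ in the preimage of $\Gamma$ maps onto $\Gamma$, and the kernel is the stabilizer of $r$ in $\pi$. If $r$ does not end at a puncture, this kernel is trivial and exactly one section fixes $r$.

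If $r$ ends at $q$, the kernel is the central subgroup generated by $\iota(z_r)$. Sections fixing $r$ then exist exactly when $e_q=0$, and in that case they form a torsor over $H^1(\Gamma;\Z)$. No two of them are conjugate. Indeed, a conjugating element of $\pi$ would fix $r$ by the uniqueness in Theorem \ref{thm:main}, and so would be central.
\end{proof}

\section{Splitting}\label{sec:splitting}

It remains to decide which of the sections in Corollary \ref{cor:list} occur for the standard groups. We treat the two kinds of rays separately.

\subsection{Infinite multitwists}
Let $e$ be an end of $S$ that is not a puncture. Such an end exists because $S$ has infinite type. Along an admissible exhaustion, let $E_1\supset E_2\supset\cdots$ be the complementary components that contain $e$, and let $b_n=\partial E_n$. After passing to a subsequence, each $E_n\ssm E_{n+1}$ has non-abelian fundamental group.

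\begin{Lem}\label{lem:infinite}
If infinitely many of the integers $k_n$ are nonzero, then no lift of $t=\prod T_{b_n}^{k_n}$ fixes a ray ending at $e$.
\end{Lem}

\begin{proof}
Discarding some of the curves, we may assume that all $k_n$ are nonzero. Let $T$ be the tree defined by the family $\{b_n\}$. Give a vertex height $n$ if it lies over $E_n\ssm E_{n+1}$, and height $0$ if it lies over $S\ssm E_1$.

A ray ending at $e$ determines nested lifts of the $E_n$, and hence nested subtrees of $T$ with empty intersection. These subtrees define an end $\xi$ of $T$, along which the height tends to infinity.

A lift of $t$ that fixes the ray fixes $\xi$, so it acts on a tail of a geodesic to $\xi$ as a shift. Since it preserves heights, the shift is zero. The lift then has an unbounded fixed set, contradicting Lemma \ref{lem:twist}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
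Every element of $\cR(S)$ ending at $e$ is fixed by $\PMap_c(S)$. Take one such element and apply to it the multitwists $\prod T_{b_n}^{k_n}$ with $k_n\in\{0,1\}$. By Lemma \ref{lem:infinite}, two sequences that differ in infinitely many places give different elements of $\cR(S)$. Corollary \ref{cor:list} now gives uncountably many conjugacy classes of sections.

For the second statement, note that $\prod T_{b_n}$ lies in the closure of $\cN(S)$. Some nontrivial power of it therefore lies in $\Gamma$. By Lemma \ref{lem:infinite}, no section over $\Gamma$ fixes a ray ending at $e$.
\end{proof}

\subsection{The Euler class of a puncture}
Let $z$ be a puncture loop around $q$. For a group $\Gamma$ fixing $q$, write $\widehat\Gamma$ for the stabilizer of $z$ in the preimage of $\Gamma$. Then $e_q=0$ on $\Gamma$ if and only if there is a homomorphism
\begin{equation}\label{eq:phi}
\varphi\colon\widehat\Gamma\to\Z\qquad\text{with}\qquad\varphi(\iota(z))=1 .
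\end{equation}
Suppose that an admissible $W$ contains $p$, the puncture $q$ and the loop $z$. Let $W^q$ be the surface obtained by replacing $q$ with a boundary curve. The extension of $\Mod(W)$ defined by $z$ is $\Mod(W^q)$, and $\iota(z)^{\pm1}$ is the twist $T_q$ about the new boundary curve.

\begin{Prop}\label{prop:euler}
Let $q$ be a puncture of $S$.
\begin{enumerate}
\item If $S$ has genus at least $2$, possibly infinite, then $e_q\ne0$ on every finite-index subgroup of $\PMap(S)$.
\item If $S$ has genus $1$, then $e_q\neq0$ on $\PMap(S)$, but $e_q=0$ on a finite-index subgroup of the stabilizer of $q$ in $\Map(S)$.
\item If $S$ has genus $0$, then $e_q=0$ on every subgroup that fixes $q$ and two other ends.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Choose $W$ of genus at least $2$. A homomorphism \eqref{eq:phi} would restrict to a subgroup of some finite index $k$ in $\Mod(W^q)$. Composing it with the transfer gives a homomorphism $\Mod(W^q)\to\Z$ that sends the central element $T_q$ to $\pm k$. This is impossible, because the abelianization of $\Mod(W^q)$ is $\Z/10\Z$ in genus $2$ and trivial in higher genus \cite[Theorem 5.1]{Korkmaz}.

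For the vanishing statements we use the forgetful homomorphisms of Patel--Vlamis \cite[Section 3]{PV}. Suppose that $S$ has finite genus and that $\Gamma$ fixes each element of a finite set of ends $\lambda\ni q$, with $S_\lambda=\overline S\ssm\lambda$ hyperbolic. Filling in the other ends maps $\Gamma$ to $\Mod(S_\lambda)$. It does the same for the groups with marked point $p$, and it sends $z$ to a puncture loop of $S_\lambda$. So $e_q$ is pulled back from $\Mod(S_\lambda)$.

In genus $0$ with $|\lambda|=3$, this group is trivial, which proves (3). In genus $1$ with $\lambda=\{q\}$, it is $\mathrm{SL}_2(\Z)$, which has a free subgroup of finite index. This proves the second half of (2).

Finally, suppose that $S$ has genus $1$ and that $\varphi$ as in \eqref{eq:phi} exists for $\Gamma=\PMap(S)$. Take an admissible exhaustion whose terms contain $p$, $q$ and $z$ and have disjoint boundaries. Enumerate all the boundary curves as $\delta_1,\delta_2,\dots$. The multitwists about these curves, supported away from $p$ and $z$, give a homomorphism $\Z^\N\to\widehat\Gamma$.

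By Specker's theorem \cite{Specker}, a homomorphism $\Z^\N\to\Z$ vanishes on all but finitely many standard basis vectors. So for some term $W$ of the exhaustion, $\varphi$ kills every twist about a curve of $\partial W$. Hence $\varphi|_{\Mod(W^q)}$ factors through $\Mod(X)$, where $X$ is a one-holed torus with finitely many punctures.

The group $\Mod(X)$ is generated by twists about nonseparating curves, as one sees by induction on the number of punctures using the Birman sequence. These twists are all conjugate. So every homomorphism $\Mod(X)\to\Z$ is an integer multiple of the one obtained by forgetting the punctures and abelianizing the mapping class group of the one-holed torus. By the chain relation \cite[Section 4.4]{FM}, that homomorphism sends $T_q$ to $12$. Thus $12$ divides $\varphi(\iota(z))=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $\Gamma$ have finite index in $\PMap(S)$ or in $\Map(S)$. By Corollary \ref{cor:list} and Theorem \ref{thm:closure}, the sequence splits over $\Gamma$ if and only if $\Gamma$ fixes a puncture $q$ with $e_q=0$. Statements (1) and (2) now follow from Proposition \ref{prop:euler}.

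Suppose that the sequence splits over a finite-index subgroup $\Gamma$ of $\Map(S)$. By (2), the genus is at most $1$. The group $\Map(S)$ is transitive on punctures, so their number $n$ satisfies $1\le n<\infty$. The remaining ends form a Cantor set. In genus $1$, and in genus $0$ with $n\geq3$, Proposition \ref{prop:euler} shows conversely that the sequence virtually splits.

It remains to exclude genus $0$ with $n\le2$. For any $m$, we can realize $S$ as the sphere minus $n$ of its two poles and a Cantor set that is invariant under the rotation of order $m$ about the poles. Take $m$ larger than the index of $\Gamma$. Then $\Gamma$ contains the rotation through $2\pi/m'$ for some $m'\ge2$.

This rotation has a lift $R$ that fixes $z$ and satisfies $R^{m'}=\iota(z)^{\pm1}$. To construct it, place $p$ near the pole $q$ and return it to its starting position along a circle of latitude. A homomorphism \eqref{eq:phi} would give $m'\varphi(R)=\pm1$, which is impossible. This proves (4).

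If the sequence split over $\Map(S)$ itself, then $S$ would have exactly one puncture, and it would have genus $0$ by (1). We have just excluded this case, which proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Birman} J. S. Birman, \emph{Mapping class groups and their relationship to braid groups}, Comm. Pure Appl. Math. \textbf{22} (1969), 213--238.

\bibitem{BJM} M. Bustamante, R. Jim\'enez Rolland and I. Morales, \emph{The Euler class of infinite-type surface bundles}, arXiv:2509.21093.

\bibitem{Chen} L. Chen, \emph{Section problems for configuration spaces of surfaces}, arXiv:1708.07921.

\bibitem{CS} L. Chen and N. Salter, \emph{The Birman exact sequence does not virtually split}, arXiv:1804.11235.

\bibitem{Domat} G. Domat, \emph{Big pure mapping class groups are never perfect}, with an appendix written with R. Dickmann, arXiv:2007.14929.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

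\bibitem{Korkmaz} M. Korkmaz, \emph{Low-dimensional homology groups of mapping class groups: a survey}, Turkish J. Math. \textbf{26} (2002), 101--114.

\bibitem{PV} P. Patel and N. G. Vlamis, \emph{Algebraic and topological properties of big mapping class groups}, Algebr. Geom. Topol. \textbf{18} (2018), 4109--4142.

\bibitem{Richards} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Specker} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. \textbf{9} (1950), 131--140.

\end{thebibliography}

\end{document}
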